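\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\ve}{\boldsymbol{\eta}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\EG}{E^{\mathrm{G}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}

\title{The Many-Body Maxwell-Pauli Equations:\\ A Short Construction of Global Weak Solutions}
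\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Summary}
\begin{abstract}
Kieffer constructed global, finite-energy, weak solutions for $N$ electrons with spin that interact with their own classical electromagnetic field and with $K$ static nuclei, provided the fine structure constant $\alpha$ and the nuclear charges $\Z$ are small. We give a short proof of this theorem. The equations are replaced by ordinary differential equations with the same conservation laws, and the limit is taken with the Arzel\`a-Ascoli theorem. No local well-posedness theory for a partial differential equation is needed. The proof works for every $\alpha$ below the threshold of energetic stability, and in particular whenever $\alpha^2 \max \Z \leq 1/10$, with no separate restriction on $\alpha$.
\end{abstract}

\section{Introduction}

An electron with spin can be squeezed onto a nucleus at no cost in kinetic energy, if a suitable magnetic field is present. Only the energy of that field opposes the collapse, and it succeeds when the coupling is weak. One expects that a system which is stable in this energetic sense can also be evolved for all time. The main theorem of Kieffer's thesis \cite{Kie20} confirms this for weak solutions. Our purpose is to reach that theorem by a more direct route.

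\subsection{The Maxwell-Pauli Equations}

Fix $N \geq 1$, $K \geq 0$, charges $\Z = (Z_1, \dots, Z_K) \in [0,\infty)^K$, and distinct points $\vR_1, \dots, \vR_K \in \R^3$. We set $\max \Z = 0$ if $K = 0$. The Coulomb potential is
\[
V = \sum_{i<j} \frac{1}{|\x_i - \x_j|} - \sum_{j,k} \frac{Z_k}{|\x_j - \vR_k|} + \sum_{k<l} \frac{Z_k Z_l}{|\vR_k - \vR_l|} .
\]
For a vector field $\A$ on $\R^3$ write $\A_j = \A(\x_j)$ and $D_j(\A) = \vs_j \cdot (\p_j + \A_j)$, where $\p_j = -i\nabla_{\x_j}$ and $\vs_j$ is the vector of Pauli matrices acting on the $j^{\mathrm{th}}$ spin. In the units of \cite{Kie20}, the \textbf{many-body Maxwell-Pauli equations} are
\begin{equation}\label{eq:MBMP}
\left\{ \begin{array}{l}
i \partial_t \psi = \big( \sum_{j=1}^N D_j(\A)^2 + V \big) \psi \\[0.6ex]
(\alpha^2 \partial_t^2 - \Delta) \A = 4 \pi \alpha \, \mathcal{P} \J[\psi, \A] \\[0.6ex]
\diver \A = 0 .
\end{array} \right.
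\end{equation}
Here $\mathcal{P}$ is the orthogonal projection onto divergence-free fields, and the \textbf{Pauli current} $\J$ acts on real vector fields $\ve$ by
\begin{equation}\label{eq:current}
\langle \ve , \J[\psi,\A] \rangle = -2\alpha \sum_{j=1}^N \re \langle (\vs_j \cdot \ve_j) \psi , D_j(\A) \psi \rangle .
\end{equation}

For $s \in \{0,1\}$, let $\sH^s$ be the antisymmetric subspace of $H^s(\R^{3N}; \C^{2^N})$ and let $\sA^s$ be the divergence-free subspace of $H^s(\R^3;\R^3)$. On the \textbf{energy space} $\sE = \sH^1 \times \sA^1 \times \sA^0$ the total energy is
\[
E_\alpha[\psi, \A, \dot{\A}] = \sum_{j=1}^N \| D_j(\A) \psi \|_2^2 + \langle V\psi, \psi \rangle + \frac{\| \curl \A \|_2^2}{8\pi\alpha^2} + \frac{\| \dot{\A} \|_2^2}{8\pi} .
\]
The ground state energy and the \textbf{stability threshold} are
\[
\EG(\alpha) = \inf \{ E_\alpha[\psi,\A,\mathbf{0}] : \psi \in \sH^1,\ \|\psi\|_2 = 1,\ \A \in \sA^1 \}, \qquad
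\alpha_c = \sup \{ \alpha : \EG(\alpha) > -\infty \} .
\]
Since $\EG$ is nonincreasing, it is finite for $\alpha < \alpha_c$ and equals $-\infty$ for $\alpha > \alpha_c$. The ground state energy of \cite{Kie20} is also minimized over the nuclear positions, so stability in that sense implies stability in ours.

\subsection{Motivation and Main Result}\label{sec:main}

Fr\"ohlich, Lieb, and Loss showed in 1986 that the one-electron atom is stable when its nuclear charge is below a critical value $Z_c$, proportional to $\alpha^{-2}$, and unstable above it \cite{FLL86}. In 1995 Lieb, Loss, and Solovej proved stability for all $N$ and $K$ when $\alpha \leq 0.06$ and $\alpha^2 \max \Z \leq 0.041$ \cite{LLS95}. Building on these results, Kieffer obtained global weak solutions of \eqref{eq:MBMP} when $\alpha$ and $\alpha^2 \max \Z$ are small enough for stability \cite[Theorem 1]{Kie20}. We prove the theorem in the following form.

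\begin{thm}[Global Weak Solutions of Finite Energy]\label{thm:main}
Assume $0 < \alpha < \alpha_c$. This holds, in particular, whenever $\alpha^2 \max \Z \leq 1/10$. For every $(\psi_0, \va_0, \dot{\va}_0) \in \sE$ with $\|\psi_0\|_2 = 1$, the system \eqref{eq:MBMP} has a weak solution
\[
(\psi, \A, \partial_t \A) \in C^{\mathrm{w}}(\R_+ ; \sE)
\]
that equals $(\psi_0, \va_0, \dot{\va}_0)$ at $t = 0$. For all $t \geq 0$ it satisfies $\|\psi(t)\|_2 = 1$ and
\[
E_\alpha[\psi, \A, \partial_t \A](t) \leq E_{\mathrm{in}} := E_\alpha[\psi_0, \va_0, \dot{\va}_0] .
\]
\end{thm}

The hypothesis includes each of the three regimes named in \cite{Kie20}.
\begin{itemize}
\item It includes the whole closed range $\alpha \leq 0.06$, $\alpha^2 \max \Z \leq 0.041$. This is the explicit form that the smallness assumption takes in the article version \cite[Theorem 1]{Kie19}.
\item It includes $N = K = 1$ with $Z_1 < Z_c$, because this inequality survives a small increase of $\alpha$.
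\item It includes $K = 0$ with any $\alpha$, because then $V \geq 0$ and $\alpha_c = \infty$.
\end{itemize}
We understand ``small enough for stability'' to mean below the threshold. The borderline value $\alpha = \alpha_c$ is not claimed; see \S\ref{sec:open}.

\subsection{Proof Strategy and the Galerkin System}

The proof in \cite{Kie19, Kie20} adapts the parabolic regularization of Guo, Nakamitsu, and Strauss \cite{GNS95}. The regularized equations are solved in $H^m$, $1 \leq m \leq 2$, by a contraction argument that rests on heat kernel, wave, and Kato-Ponce estimates. A dissipation law is then proved in $H^2$ and transferred to $H^1$, and the regularization is removed with the Aubin-Lions lemma. Germain, Mauser, and M\"oller use the same regularization for the Pauli-Darwin and Pauli-Poisswell equations \cite{GMM25}.

We use Galerkin's method instead, in the manner of Hopf \cite{Hop51}. The closest precedent is the work of Ma, Cao, Huang, and Lin \cite{MCHL17}, who apply it to the Maxwell-Schr\"odinger equations for one spinless particle in a bounded domain with a bounded potential. Testing \eqref{eq:MBMP} against $\xi \in \sH^1$ and $\ve \in \sA^1$ gives
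\begin{align}
i \frac{\dd}{\dd t} \langle \xi, \psi \rangle &= h[\psi,\A](\xi) := \sum_{j=1}^N \langle D_j(\A) \xi, D_j(\A) \psi \rangle + \langle V \xi, \psi \rangle , \label{eq:pauli} \\
\alpha^2 \frac{\dd}{\dd t} \langle \ve, \partial_t \A \rangle &= g[\psi,\A](\ve) := 4\pi\alpha \langle \ve, \J[\psi,\A] \rangle - \langle \nabla \ve, \nabla \A \rangle . \label{eq:wave}
\end{align}
Choose increasing sequences of finite-dimensional subspaces $X_n \subset \sH^1$ (complex) and $Y_n \subset \sA^1$ (real) with dense unions, such that $\psi_0 \in X_1$ and $\va_0 \in Y_1$. Let $P_n$ be the $L^2$-orthogonal projection onto $Y_n$. The \textbf{Galerkin system} asks for a curve $(\psi^n, \A^n)$ in $X_n \times Y_n$ that satisfies \eqref{eq:pauli} and \eqref{eq:wave} for all $\xi \in X_n$ and $\ve \in Y_n$, with
\[
(\psi^n, \A^n, \partial_t \A^n)(0) = (\psi_0, \va_0, P_n \dot{\va}_0) .
\]
Antisymmetry and the Coulomb gauge are built into these spaces.

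\begin{thm}[Conservation Laws and Uniform Bounds]\label{thm:galerkin}
Assume $\alpha < \alpha_c$. Each Galerkin system has a smooth solution on $\R_+$. Along it, $\|\psi^n\|_2 = 1$, the energy is constant and at most $E_{\mathrm{in}}$, and
\begin{equation}\label{eq:bounds}
\|\psi^n(t)\|_{1,2} + \|\nabla \A^n(t)\|_2 + \|\partial_t \A^n(t)\|_2 \leq C, \qquad \|\A^n(t)\|_2 \leq C(1+t) ,
\end{equation}
with $C$ independent of $n$ and $t$.
\end{thm}

One point in the limit $n \to \infty$ requires an idea. The current is quadratic in $\psi$, and the test field in \eqref{eq:current} localizes only one electron, so local compactness does not suffice when $N \geq 2$. We therefore treat the two equations in turn. The Pauli equation is linear in $\psi$ and passes to the weak limit. The limiting equation conserves $\|\psi\|_2$, which forces $\psi^n(t) \to \psi(t)$ in $L^2(\R^{3N})$, and then the current converges too. Upgrading weak convergence through a conservation law is a familiar device for Schr\"odinger equations; see \cite[Chapter 3]{Caz03}.

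In \S\ref{sec:prelim} we fix notation and state the results we quote. In \S\ref{sec:stability} we check the numerical criterion in Theorem \ref{thm:main}. The construction of solutions is entirely contained in \S\ref{sec:galerkin}, which is independent of \S\ref{sec:stability}. We end with open problems in \S\ref{sec:open}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

We write $\|\cdot\|_p$ for the $L^p$-norm, $\|\cdot\|_{1,2}$ for the $H^1$-norm, and $\langle \cdot, \cdot \rangle$ for the $L^2$ inner product, antilinear in the first argument. The symbol $C^{\mathrm{w}}$ denotes weakly continuous maps, $\R_+ = [0,\infty)$, and $a \lesssim b$ means $a \leq Cb$. Constants may depend on $N$, $\alpha$, and the nuclei, but never on $n$ or $t$. We freely use the identities
\[
\|\vs_j \cdot \p_j \psi\|_2 = \|\nabla_{\x_j} \psi\|_2, \qquad |(\vs_j \cdot \A_j) \psi| = |\A_j| |\psi|, \qquad \|\curl \A\|_2 = \|\nabla \A\|_2 \quad (\A \in \sA^1) .
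\]
By mollification, $\sH^1$ is dense in $\sH^0$ and $\sA^1$ is dense in $\sA^0$.

As in \cite{Kie20}, a \textbf{weak solution} satisfies \eqref{eq:MBMP} in the sense of $H^{-1}$-valued distributions on $(0,\infty)$. It is enough to verify \eqref{eq:pauli} and \eqref{eq:wave} for $\xi \in \sH^1$ and $\ve \in \sA^1$. Indeed, for general $H^1$ test functions, the tested equations do not change when $\xi$ is replaced by its antisymmetric part and $\ve$ by $\mathcal{P}\ve$.

\subsection{Fundamental Results}

On $\R^3$ we use Sobolev's inequality $\|f\|_6 \lesssim \|\nabla f\|_2$, Hardy's inequality $\| f/|\x| \|_2 \leq 2 \|\nabla f\|_2$, and Rellich's theorem that weak convergence in $H^1$ implies convergence in $L^2_{\mathrm{loc}}$. We also quote two standard lemmas. The second is needed only for the number $1/10$.

\begin{lem}[Chain Rule, {\cite[Chapter III, Lemma 1.2]{Tem77}}]\label{lem:chain}
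Let $X \subset H \subset X^*$ be Hilbert spaces, with $X$ densely and continuously embedded in $H$. If $u \in L^2(0,T;X)$ and $\partial_t u \in L^2(0,T;X^*)$, then $u$ has a representative in $C([0,T];H)$, and $\frac{\dd}{\dd t} \|u\|_H^2 = 2 \re \langle u, \partial_t u \rangle$ in the sense of distributions.
\end{lem}

\begin{lem}[Lieb-Thirring Inequality, see {\cite[Equation (7)]{LSS97}}]\label{lem:LT}
Let $\A \in H^1(\R^3;\R^3)$ and $0 \leq U \in L^2(\R^3)$. The negative spectrum of $(\p + \A)^2 - U$ on $L^2(\R^3;\C)$ consists of eigenvalues $-e_k$, and, counting multiplicity, $\sum_k \sqrt{e_k} \leq 0.06003 \, \|U\|_2^2$.
\end{lem}

\section{Stability with Fixed Nuclei}\label{sec:stability}

The following argument uses the running energy scale of \cite{LLS95}, in which only a fraction of the Pauli operator is kept at each energy. The use of Lemma \ref{lem:LT} to produce the field energy comes from \cite{LSS97}.

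\begin{lem}[Lower Bound on the Threshold]\label{lem:threshold}
If $\alpha^2 \max \Z \leq 1/10$, then $\alpha < \alpha_c$.
\end{lem}

\begin{proof}
Let $Z = \max \Z$. If $Z = 0$, then $V \geq 0$ and $\alpha_c = \infty$, so assume $Z > 0$. Let $\A \in \sA^1$, $\B = \curl \A$, and $W(\x) = \sum_k Z_k |\x - \vR_k|^{-1}$. Choose $\chi_k \in C_c^\infty(\R^3;[0,1])$ with disjoint supports and $\chi_k = 1$ near $\vR_k$. The vector field
\[
\G(\x) = \sum_k Z_k \chi_k(\x) \frac{\x - \vR_k}{|\x - \vR_k|}
\]
satisfies $|\G| \leq Z$ and $W \leq \frac12 \diver \G + C_0$, where $C_0$ depends only on the nuclei. For $f \in H^1(\R^3;\C^2)$ we have $|\nabla |f|^2| \leq 2 |f| \, |(\p + \A) f|$. Integrating by parts, we get for $0 < s \leq 1$
\[
\langle f, (W - C_0) f \rangle \leq Z \|f\|_2 \|(\p+\A) f\|_2 \leq \frac{s}{4} \|(\p+\A) f\|_2^2 + \frac{Z^2}{s} \|f\|_2^2 .
\]
The Pauli operator $\mathcal{T} = [\vs \cdot (\p + \A)]^2 = (\p+\A)^2 + \vs \cdot \B$ is nonnegative, so $\mathcal{T} \geq s \mathcal{T} \geq s(\p+\A)^2 - s|\B|$. Hence, as forms on $H^1(\R^3;\C^2)$,
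\begin{equation}\label{eq:running}
\mathcal{T} - W \geq s M - Z^2/s - C_0, \qquad M = \tfrac34 (\p+\A)^2 - |\B| .
\end{equation}

Let $-\lambda_1 \leq -\lambda_2 \leq \cdots$ be the negative eigenvalues of $M$, followed by zeros if there are finitely many. There are two spin states, so Lemma \ref{lem:LT} gives
\[
\sum_k \sqrt{\lambda_k} \leq 2 \, (4/3)^{3/2} (0.06003) \|\B\|_2^2 \leq 0.185 \, \|\B\|_2^2 .
\]
Taking $s = Z/(Z + \sqrt{\lambda_k})$ in \eqref{eq:running} shows that the $k^{\mathrm{th}}$ min-max value $\mu_k$ of $\mathcal{T} - W$ is at least $-2Z\sqrt{\lambda_k} - Z^2 - C_0$. Since $V \geq -\sum_j W(\x_j)$, the exclusion principle gives, for normalized $\psi \in \sH^1$,
\[
\sum_{j=1}^N \|D_j(\A)\psi\|_2^2 + \langle V\psi, \psi \rangle \geq \sum_{k=1}^N \mu_k \geq -0.37 \, Z \|\B\|_2^2 - N(Z^2 + C_0) .
\]
Thus $\EG(\beta)$ is finite whenever $8\pi (0.37) \beta^2 Z \leq 1$. As $8\pi(0.37) < 10$, we conclude $\alpha_c^2 Z > 1/10$.
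\end{proof}

The collapse at large $\alpha$ found by Lieb and Loss \cite{LL86} requires the nuclei to approach one another, so it does not conflict with this lemma.

\section{The Galerkin System}\label{sec:galerkin}

\subsection{Technical Estimates}

\begin{lem}[Estimates for the Potentials]\label{lem:estimates}
For $\A \in H^1(\R^3;\R^3)$ and $\xi \in H^1(\R^{3N};\C^{2^N})$,
\begin{equation}\label{eq:product}
\|\A_j \xi\|_2^2 \lesssim \|\nabla \A\|_2^2 \, \|\xi\|_2 \|\xi\|_{1,2} , \qquad \|V \xi\|_2 \lesssim \|\xi\|_{1,2} .
\end{equation}
Consequently, if $\|\psi\|_{1,2}$ and $\|\nabla \A\|_2$ are at most $r$, then, with constants depending on $r$,
\begin{equation}\label{eq:forms}
\|D_j(\A)\xi\|_2 + |h[\psi,\A](\xi)| \lesssim \|\xi\|_{1,2}, \qquad |g[\psi,\A](\ve)| \lesssim \|\ve\|_{1,2} .
\end{equation}
\end{lem}

\begin{proof}
For a function $f$ on $\R^3$, the H\"older and Sobolev inequalities give
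\[
\|\A f\|_2^2 \leq \|\A\|_6^2 \|f\|_2 \|f\|_6 \lesssim \|\nabla \A\|_2^2 \|f\|_2 \|\nabla f\|_2 .
\]
Apply this in the variable $\x_j$, integrate over the other variables, and use the Cauchy-Schwarz inequality. This proves the first bound in \eqref{eq:product}. The second is Hardy's inequality, applied in one variable to each nonconstant term of $V$. The bounds \eqref{eq:forms} follow from \eqref{eq:product} and Cauchy-Schwarz.
\end{proof}

\begin{lem}[Weak Continuity]\label{lem:continuity}
Let $\psi^n \wto \psi$ in $\sH^1$ and $\A^n \wto \A$ in $\sA^1$.
\begin{enumerate}
\item[(a)] $D_j(\A^n)\psi^n \wto D_j(\A)\psi$ in $L^2$, and $h[\psi^n,\A^n](\xi) \to h[\psi,\A](\xi)$ for all $\xi \in \sH^1$.
\item[(b)] If in addition $\psi^n \to \psi$ in $L^2$, then $g[\psi^n,\A^n](\ve) \to g[\psi,\A](\ve)$ for all $\ve \in \sA^1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Rellich's theorem, $\|(\A^n_j - \A_j)\xi\|_2 \to 0$ for $\xi \in C_c^\infty$. By \eqref{eq:product} and density, the same holds for every $\xi \in H^1(\R^{3N};\C^{2^N})$. For such $\xi$ we therefore have $D_j(\A^n)\xi \to D_j(\A)\xi$ in $L^2$, and
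\[
\langle \xi, D_j(\A^n)\psi^n \rangle = \langle D_j(\A^n)\xi, \psi^n \rangle \longrightarrow \langle D_j(\A)\xi, \psi \rangle = \langle \xi, D_j(\A)\psi \rangle .
\]
The sequence $D_j(\A^n)\psi^n$ is bounded in $L^2$ by \eqref{eq:forms}, so it converges weakly to $D_j(\A)\psi$. Each term of $h[\psi^n,\A^n](\xi)$ now pairs a strongly convergent sequence with a weakly convergent one, which proves (a).

In case (b), applying \eqref{eq:product} to $\ve$ and $\psi^n - \psi$ gives $(\vs_j \cdot \ve_j)\psi^n \to (\vs_j \cdot \ve_j)\psi$ in $L^2$. So the current \eqref{eq:current} converges for the same reason. The remaining term of $g$ converges because $\nabla \A^n \wto \nabla \A$.
\end{proof}

\subsection{Uniform Bounds and Global Existence}

\begin{proof}[Proof of Theorem \ref{thm:galerkin}]
In $L^2$-orthonormal bases of $X_n$ and $Y_n$, the Galerkin system is an ordinary differential equation whose right hand side is a polynomial in the real and imaginary parts of the coordinates. It has a smooth solution on a maximal interval $[0,T_n)$. We drop the superscript $n$.

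Take $\xi = \psi(t)$ in \eqref{eq:pauli} at time $t$. Since $h[\psi,\A](\psi)$ is real, $\re \langle \psi, \partial_t \psi \rangle = 0$, and so $\|\psi\|_2 = 1$. Next take $\xi = \partial_t \psi(t) \in X_n$. Then $h[\psi,\A](\partial_t \psi) = i \|\partial_t \psi\|_2^2$ is purely imaginary, so by \eqref{eq:current}
\begin{align*}
\frac{\dd}{\dd t} \Big( \sum_j \|D_j(\A)\psi\|_2^2 + \langle V\psi,\psi \rangle \Big)
&= 2 \re h[\psi,\A](\partial_t \psi) + 2 \sum_j \re \langle (\vs_j \cdot \partial_t \A_j)\psi, D_j(\A)\psi \rangle \\
&= -\frac{1}{\alpha} \langle \partial_t \A, \J[\psi,\A] \rangle .
\end{align*}
The choice $\ve = \partial_t \A(t) \in Y_n$ in \eqref{eq:wave} gives
\[
\frac{\dd}{\dd t} \Big( \frac{\|\nabla \A\|_2^2}{8\pi\alpha^2} + \frac{\|\partial_t \A\|_2^2}{8\pi} \Big) = \frac{1}{\alpha} \langle \partial_t \A, \J[\psi,\A] \rangle .
\]
Hence the energy is constant. It is at most $E_{\mathrm{in}}$ because $\|P_n \dot{\va}_0\|_2 \leq \|\dot{\va}_0\|_2$.

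Now fix $\beta \in (\alpha, \alpha_c)$. Then
\[
\frac{1}{8\pi} \Big( \frac{1}{\alpha^2} - \frac{1}{\beta^2} \Big) \|\nabla \A\|_2^2 + \frac{\|\partial_t \A\|_2^2}{8\pi}
= E_\alpha[\psi,\A,\partial_t \A] - E_\beta[\psi,\A,\mathbf{0}] \leq E_{\mathrm{in}} - \EG(\beta) < \infty .
\]
This bounds $\|\nabla \A\|_2$ and $\|\partial_t \A\|_2$, and integration in time gives $\|\A(t)\|_2 \leq C(1+t)$. The field energy is nonnegative, so $\sum_j \|D_j(\A)\psi\|_2^2 \leq E_{\mathrm{in}} + \|V\psi\|_2$. Using \eqref{eq:product} and $\|\psi\|_{1,2} \geq \|\psi\|_2 = 1$, we find
\[
\|\psi\|_{1,2}^2 \leq 1 + 2 \sum_{j=1}^N \big( \|D_j(\A)\psi\|_2^2 + \|\A_j \psi\|_2^2 \big) \leq C \|\psi\|_{1,2} .
\]
This proves \eqref{eq:bounds} on $[0,T_n)$. The solution thus stays bounded on bounded time intervals, and so $T_n = \infty$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
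The numerical criterion is Lemma \ref{lem:threshold}. Assume $\alpha < \alpha_c$ and let $(\psi^n, \A^n)$ be the solutions from Theorem \ref{thm:galerkin}.

\smallskip
\noindent\emph{Step 1: a weak limit at every time.} Let $\xi \in X_m$ and $\ve \in Y_m$. By \eqref{eq:pauli}, \eqref{eq:wave}, \eqref{eq:bounds}, and \eqref{eq:forms}, the scalar functions
\begin{equation}\label{eq:scalars}
\langle \xi, \psi^n(t) \rangle, \qquad \langle \ve, \A^n(t) \rangle, \qquad \langle \ve, \partial_t \A^n(t) \rangle \qquad (n \geq m)
\end{equation}
are Lipschitz in $t$, uniformly in $n$. At $t = 0$ they equal $\langle \xi, \psi_0 \rangle$, $\langle \ve, \va_0 \rangle$, and $\langle \ve, \dot{\va}_0 \rangle$. By the Arzel\`a-Ascoli theorem and a diagonal argument over bases of the $X_m$ and $Y_m$, we may pass to a subsequence along which all these functions converge locally uniformly on $\R_+$.

The linear functionals appearing in \eqref{eq:scalars} separate the points of the Hilbert space $\sE$. A bounded sequence in $\sE$ on which they all converge has exactly one weak cluster point, and so converges weakly. Hence
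\[
(\psi^n, \A^n, \partial_t \A^n)(t) \wto (\psi, \A, \dot{\A})(t) \quad \text{in } \sE, \text{ for every } t \geq 0 .
\]
The limit obeys \eqref{eq:bounds} and has the required initial value. The same functionals are continuous in $t$ along the limit, so the same reasoning shows that it belongs to $C^{\mathrm{w}}(\R_+;\sE)$. Letting $n \to \infty$ in $\langle \ve, \A^n(t) - \va_0 \rangle = \int_0^t \langle \ve, \partial_t \A^n \rangle \, \dd \tau$ shows that $\dot{\A} = \partial_t \A$.

\smallskip
\noindent\emph{Step 2: the Pauli equation.} Integrate \eqref{eq:pauli} for $(\psi^n, \A^n)$ over $[0,t]$ and let $n \to \infty$. Lemma \ref{lem:continuity}(a), the bound \eqref{eq:forms}, and dominated convergence give
\begin{equation}\label{eq:limit}
i \langle \xi, \psi(t) - \psi_0 \rangle = \int_0^t h[\psi(\tau), \A(\tau)](\xi) \, \dd \tau
\end{equation}
for $\xi \in \bigcup_m X_m$. By \eqref{eq:forms} and density, this holds for all $\xi \in \sH^1$.

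\smallskip
\noindent\emph{Step 3: strong convergence.} By \eqref{eq:bounds}, \eqref{eq:forms}, and \eqref{eq:limit}, we have $\psi \in L^\infty(\R_+;\sH^1)$ and $\partial_t \psi \in L^\infty(\R_+;(\sH^1)^*)$. Lemma \ref{lem:chain} yields
\[
\frac{\dd}{\dd t} \|\psi\|_2^2 = 2 \re \big( -i \, h[\psi,\A](\psi) \big) = 0 .
\]
Being weakly continuous, $\psi$ coincides everywhere with its $L^2$-continuous representative. So $\|\psi(t)\|_2 = 1 = \|\psi^n(t)\|_2$ for every $t$. Weak convergence together with convergence of the norms gives $\psi^n(t) \to \psi(t)$ in $L^2$ for every $t$.

\smallskip
\noindent\emph{Step 4: the wave equation.} Lemma \ref{lem:continuity}(b) now applies at every time. Arguing as in Step 2, we obtain
\[
\alpha^2 \langle \ve, \partial_t \A(t) - \dot{\va}_0 \rangle = \int_0^t g[\psi(\tau), \A(\tau)](\ve) \, \dd \tau
\]
for all $\ve \in \sA^1$. Together with \eqref{eq:limit}, this shows that $(\psi,\A)$ is a weak solution of \eqref{eq:MBMP}.

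Finally, fix $t$. The Coulomb energy converges, because $V\psi^n \wto V\psi$ and $\psi^n \to \psi$ in $L^2$. The other terms of $E_\alpha$ are positive multiples of squared norms of weakly convergent sequences, by Step 1 and Lemma \ref{lem:continuity}(a). The energy inequality follows by lower semicontinuity.
\end{proof}

\section{Open Problems}\label{sec:open}

Like the original proof, this one does not give uniqueness or equality in the energy law.

It also leaves open the threshold $\alpha = \alpha_c$, the only coupling outside Theorem \ref{thm:main} at which the energy could be bounded below. We do not know whether $\EG(\alpha_c)$ is ever finite. If it were, the bare condition $\EG(\alpha) > -\infty$ would admit this value, and our proof would not apply there. The thesis excludes the threshold when $N = K = 1$, and its argument does not reach it in general either. The proof of \cite[Theorem 3]{Kie20} uses an upper bound on the energy at a second coupling $\nu < \alpha$, and that bound is equivalent to the bound on the field energy that one is trying to establish. The obstruction is a possible zero mode whose Coulomb and field energies cancel exactly. Its dilations would have zero total energy and unbounded field energy.

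\begin{thebibliography}{MCHL17}

\bibitem[Caz03]{Caz03} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, American Mathematical Society, 2003.

\bibitem[FLL86]{FLL86} J. Fr\"ohlich, E. H. Lieb, and M. Loss, Stability of Coulomb systems with magnetic fields I. The one-electron atom, \emph{Comm. Math. Phys.} 104 (1986), 251--270.

\bibitem[GMM25]{GMM25} P. Germain, N. J. Mauser, and J. M\"oller, Local wellposedness and global weak solutions of the Pauli-Darwin/Poisswell equations, arXiv:2506.22333.

\bibitem[GNS95]{GNS95} Y. Guo, K. Nakamitsu, and W. Strauss, Global finite-energy solutions of the Maxwell-Schr\"odinger system, \emph{Comm. Math. Phys.} 170 (1995), 181--196.

\bibitem[Hop51]{Hop51} E. Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen, \emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem[Kie19]{Kie19} T. F. Kieffer, Time global finite-energy weak solutions to the many-body Maxwell-Pauli equations, arXiv:1904.06748, version dated May 24, 2019.

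\bibitem[Kie20]{Kie20} T. F. Kieffer, \emph{The Maxwell-Pauli Equations}, PhD thesis, Georgia Institute of Technology, 2020, arXiv:2005.06556.

\bibitem[LL86]{LL86} E. H. Lieb and M. Loss, Stability of Coulomb systems with magnetic fields II. The many-electron atom and the one-electron molecule, \emph{Comm. Math. Phys.} 104 (1986), 271--282.

\bibitem[LLS95]{LLS95} E. H. Lieb, M. Loss, and J. P. Solovej, Stability of matter in magnetic fields, \emph{Phys. Rev. Lett.} 75 (1995), 985--989.

\bibitem[LSS97]{LSS97} E. H. Lieb, H. Siedentop, and J. P. Solovej, Stability and instability of relativistic electrons in classical electromagnetic fields, \emph{J. Stat. Phys.} 89 (1997), 37--59, arXiv:cond-mat/9610195.

\bibitem[MCHL17]{MCHL17} C. Ma, L. Cao, J. Huang, and Y. Lin, Mathematical and numerical analysis of the time-dependent Maxwell-Schr\"odinger equations in the Coulomb gauge, arXiv:1703.02265.

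\bibitem[Tem77]{Tem77} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\end{thebibliography}

\end{document}
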